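\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Fscr}{\mathcal{F}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Multivariate Regular Variation\\ for Preferential Attachment Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
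Jan\ss en and Ziegenbalg showed that the in-degrees of a linear preferential
attachment graph, observed after an independent and regularly varying number of
steps, are multivariate regularly varying, both in finite dimensions and in
sequence space. We give a short proof under the same assumptions. One
martingale per vertex bounds all degrees at all times in terms of a single
random variable with finite moments of every order. After a quantile transform
of the observation time, regular variation then follows by dominated
convergence. Doob's $L^q$ theorem is the only martingale result used, and from
the theory of regular variation we need only the definitions. A short moment
computation also recovers the Dirichlet form of the spectral measure.
\end{abstract}

\section{Introduction}

In a preferential attachment graph, see \cite{BA99,BRST01}, vertices arrive one
at a time and tend to link to vertices that are already well connected. An early
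advantage is thereby amplified, and the degrees of old vertices grow like a power
of the size of the graph. To be concrete, let each new vertex send out $l$ edges.
Each edge selects its target with probability proportional to the target's
\emph{weight}, which is its in-degree plus an offset $\beta$. The weight $D_i(n)$
of vertex $i$ after $n$ steps is then typically of order $(n/i)^\gamma$, where
\[
\gamma:=\frac{l}{l+\beta}.
\]
An introduction to these models can be found in Chapter~8 of \cite{Hofstad17}.

Jan\ss en and Ziegenbalg \cite{JZ} observe the graph after an independent random
number $N$ of steps, where $N$ is regularly varying with index $\alpha$. Their main
result is that $(D_1(N),\dots,D_r(N))$ is multivariate regularly varying with
index $\alpha/\gamma$. They extend this to the whole weight sequence, in any
norm dominated by an $\ell_p$-norm with $p>1/\gamma$. Their argument has two parts.
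\begin{itemize}
\item The rescaled weights are shown to converge and to have bounded moments.
This uses Gamma function martingales for mixed real powers, Stirling estimates
and a separate moment lemma. In sequence space it also uses a further
submartingale and the lemmas of Scheff\'e and Pratt.
\item A Breiman type theorem of Wang and Resnick \cite{WR22} is extended to Banach
spaces. This uses a truncation into several error terms, the theorems of Egorov
and Karamata, and a portmanteau theorem.
\end{itemize}

Both parts become short if the supremum over time is taken \emph{before} the
expectation. For each $\delta\in(0,\gamma)$ we find a random variable $W$ with finite
moments of all orders such that
\begin{equation}\label{eq:envelope}
D_i(n)\le W\,n^{\gamma}\,i^{-\delta}\qquad\text{for all } i,n\in\N.
\end{equation}
This bound justifies dominated convergence in the vertex label, which gives
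convergence in $\ell_p$. It also justifies dominated convergence in the quantile
level of $N$, which gives regular variation. No truncation is needed, and the
sequence space takes only a few lines more than $\R^r$.

The ingredients have a history. Martingales built from rising factorials of the
degrees, and the summation of a high moment over all vertices, go back to M\'ori
\cite{Mori05}. Pek\"oz, R\"ollin and Ross \cite{PRR16,PRR17} use the same moment
recursion for urns with immigration, and \cite{PRR17} proves weak convergence of
the degrees in $\ell_p$. Suprema over time of rescaled degrees are used to control
the maximal degree in \cite{AGS08,LO20}. S\'enizergues \cite{Sen21} obtains almost
sure convergence in $\ell_p$ from a representation by weighted recursive trees.
Dominated convergence is the usual way to prove the classical lemma of Breiman
\cite{Breiman65}, and the quantile transform is a standard device. Our contribution
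is the shorter route through \eqref{eq:envelope}. The regular variation results
themselves are those of \cite{JZ}, and no statement from \cite{JZ} or from the
other works just named is used in the proofs.

Section~\ref{sec:model} defines the model and states the uniform bound
(Proposition~\ref{P:bound}). Section~\ref{sec:finite} contains a Breiman type
result suited to this bound (Theorem~\ref{T:Breiman}), the main result for finitely
many vertices (Theorem~\ref{T:finite}) and its spectral measure
(Theorem~\ref{T:spectral}). Section~\ref{sec:seq} treats the whole sequence
(Theorem~\ref{T:sequence}) and the maximal degree (Corollary~\ref{C:max}).
Appendix~\ref{sec:appendix} holds three proofs, of which only the first two are
needed for regular variation.

\section{Background on the Graph Model}\label{sec:model}

\subsection{Model Definitions}

Fix $l\in\N=\{1,2,\dots\}$, $\beta\ge0$ and a deterministic finite directed graph
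$G(0)$ with vertices $1,\dots,v$. To obtain $G(n)$ from $G(n-1)$, add the vertex
$v+n$ and attach $l$ edges from it, one after another. Each edge points to an
\emph{eligible} vertex, chosen with probability proportional to its current weight.
In \textbf{Model~0} the eligible vertices are $1,\dots,v+n-1$. In \textbf{Model~1}
the vertex $v+n$ is eligible too, so that loops can occur.

Let $D_i(n)$ be the weight of vertex $i$ in $G(n)$, with $D_i(n):=0$ for $i>v+n$,
and write
\[
D^r(n):=(D_1(n),\dots,D_r(n)),\qquad D(n):=(D_1(n),D_2(n),\dots).
\]
If $\beta>0$, then $D_1(0)>0$. If $\beta=0$, the dynamics require an initial vertex
of positive weight, and we give such a vertex the label $1$.

As in the urn description of \cite{PRR17,JZ}, counting time in edges lets us treat
both models together. In Model~$j$ put $s:=v+j$. Vertex $i$ becomes eligible once
\[
m_i:=l\max(i-s,0)
\]
edges have been added. At that moment it has a deterministic weight $w_i$, equal to
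$D_i(0)$ for $i\le v$ and to $\beta$ for $i>v$. For $m\ge m_i$ let $C_i(m)$ be its
weight after $m$ edges have been added, so that
\begin{equation}\label{eq:DC}
D_i(n)=C_i(ln)\qquad\text{for } i\le v+n.
\end{equation}
The total eligible weight after $m$ edges is deterministic and equals
\[
T_m:=T_0+m+\beta\lfloor m/l\rfloor=m/\gamma+O(1),\qquad T_0:=w_1+\dots+w_s>0.
\]
Let $\Fscr_m$ be generated by the first $m$ added edges. For $m\ge m_i$ we have
$C_i(m+1)-C_i(m)\in\{0,1\}$ and
\begin{equation}\label{eq:step}
\Pp\bigl(C_i(m+1)=C_i(m)+1\bigm|\Fscr_m\bigr)=\frac{C_i(m)}{T_m}.
\end{equation}

\subsection{The Almost Sure Limit and a Uniform Bound}

The next proposition is all that the proof of regular variation needs to know about
the graph.

\begin{prop}\label{P:bound}
In both models the following statements hold.
\begin{enumerate}[label=\arabic*)]
\item For every $i\in\N$ the limit $\zeta_i:=\lim_{n\to\infty}n^{-\gamma}D_i(n)$
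exists almost surely, and $\E\zeta_1>0$.
\item For every $\delta\in(0,\gamma)$ the random variable
$W:=\sup_{i,n\in\N}\,i^{\delta}n^{-\gamma}D_i(n)$ has finite moments of all orders.
\end{enumerate}
\end{prop}

We prove this in Section~\ref{A:bound}. From now on we write
$\zeta^r:=(\zeta_1,\dots,\zeta_r)$ and $\zeta:=(\zeta_1,\zeta_2,\dots)$.

\section{Regular Variation in Finite Dimensions}\label{sec:finite}

\subsection{Background on Regular Variation}

A positive random variable $N$ is regularly varying with index $\alpha>0$ if its tail
never vanishes and $\Pp(N>\lambda t)/\Pp(N>t)\to\lambda^{-\alpha}$ as $t\to\infty$,
for every $\lambda>0$. For random vectors we follow \cite{JZ} and use the
$\mathbb{M}$-convergence of \cite{HL06}.

\begin{definition}\label{D:MRV}
Let $(B,\norm{\cdot})$ be a separable normed space. Let $\Cscr$ be the set of bounded
continuous functions $f:B\to[0,\infty)$ that vanish on a neighbourhood of $0$. A
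random element $X$ of $B$ is \emph{multivariate regularly varying} if there is a
non-zero Borel measure $\mu$ on $B\setminus\{0\}$, finite on sets bounded away from
$0$, such that
\[
\lim_{t\to\infty}\frac{\E f(X/t)}{\Pp(\norm{X}>t)}=\int f\dint\mu
\qquad\text{for all } f\in\Cscr.
\]
It has \emph{index} $a$ if $\mu(\lambda A)=\lambda^{-a}\mu(A)$ for all $\lambda>0$ and
all Borel sets $A$. Its \emph{spectral measure} is the measure
$S(A):=\mu(\{x:\norm{x}>1,\ x/\norm{x}\in A\})$ on the unit sphere.
\end{definition}

\subsection{Main Result}

The following Breiman type result asks for moments of a supremum, whereas the
versions in \cite{WR22,JZ} ask for a supremum of moments. The stronger hypothesis
makes its proof short. Proposition~\ref{P:bound} supplies that hypothesis, so nothing
is lost for the graph.

\begin{theorem}\label{T:Breiman}
Let $(Z_n)_{n\in\N}$ be random elements of a separable normed space $B$, let
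$\gamma>0$, and let $N$ be an $\N$-valued random variable. Assume that
\begin{enumerate}[label=\arabic*)]
\item $N$ is independent of $(Z_n)_{n\in\N}$ and regularly varying with index $\alpha>0$;
\item $n^{-\gamma}Z_n\to Z$ almost surely in $B$, where $\Pp(Z\ne0)>0$;
\item $R:=\sup_{n}n^{-\gamma}\norm{Z_n}$ has finite moments of all orders.
\end{enumerate}
Then $Z_N$ is multivariate regularly varying with index $a:=\alpha/\gamma$. Moreover,
\begin{equation}\label{eq:tail}
\Pp(\norm{Z_N}>t)\sim\E\norm{Z}^a\cdot\Pp(N^\gamma>t),\qquad t\to\infty,
\end{equation}
and the limit measure and the spectral measure are
\begin{equation}\label{eq:mu}
\mu(A)=\frac{\int_0^\infty\Pp(u^{-1/a}Z\in A)\dint u}{\E\norm{Z}^a},
\qquad
S(A)=\frac{\E\bigl(\norm{Z}^a\,\1_{\{Z\neq0,\ Z/\norm{Z}\in A\}}\bigr)}{\E\norm{Z}^a}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{A:Breiman}. We obtain at once the main result of
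\cite[Section~3.2]{JZ}.

\begin{theorem}\label{T:finite}
Consider Model~0 or Model~1 and let $r\in\N$. Let $N$ be $\N$-valued, independent of
$(D^r(n))_{n\in\N}$ and regularly varying with index $\alpha>0$. Then $D^r(N)$ is
multivariate regularly varying in $\R^r$, for any norm, with index
$\alpha\cdot\frac{l+\beta}{l}$. Formulas \eqref{eq:tail} and \eqref{eq:mu} hold with
$Z_N=D^r(N)$ and $Z=\zeta^r$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:Breiman} to $Z_n=D^r(n)$. Condition 2) is part 1) of
Proposition~\ref{P:bound}. Condition 3) follows from part 2) with $\delta=\gamma/2$,
because $R$ is at most a constant multiple of $W$.
\end{proof}

\subsection{The Spectral Measure}

The description of $S$ in \cite[Section~3.3]{JZ} can also be read off from
\eqref{eq:mu}. The underlying independent Beta variables are familiar from
\cite{Mori05,BBCS14,PRR17}. For $k\ge2$, the total weight of the vertices
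$1,\dots,k-1$ at time $m_k$ is the deterministic number
\[
b_k:=\begin{cases}
w_1+\dots+w_{k-1}&\text{if } k\le s,\\
T_0+(l+\beta)(k-s)-\beta&\text{if } k>s.
\end{cases}
\]

\begin{theorem}\label{T:spectral}
In Theorem~\ref{T:finite} let $\beta>0$ and $r\ge2$, and equip $\R^r$ with the
$\ell_1$-norm.
\begin{enumerate}[label=\arabic*)]
\item $S$ is the mixture of Dirichlet distributions whose random parameter vector is
$(C_1(m_r),\dots,C_r(m_r))$.
\item Let $V_1:=1$ and let $V_k\sim\mathsf{Beta}(w_k,b_k)$, $2\le k\le r$, be
independent. Then $S$ is the law of
\begin{equation}\label{eq:stick}
\Bigl(V_i\prod_{k=i+1}^r(1-V_k)\Bigr)_{1\le i\le r}.
\end{equation}
Read in reverse order, this is the generalised Dirichlet vector of \cite{CM69} with
parameters $w_r,b_r,\dots,w_2,b_2$.
\end{enumerate}
\end{theorem}

Section~\ref{A:spectral} gives a proof by moments.

\section{Regular Variation in Sequence Spaces}\label{sec:seq}

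Let $\norm{\cdot}$ be a norm on real sequences, with the value $\infty$ allowed. As in
\cite{JZ}, let $c_{\norm{\cdot}}$ be the space of sequences of finite norm that are
$\norm{\cdot}$-limits of finitely supported sequences. The finitely supported rational
sequences are dense in this space, so it is separable. The next theorem is the result
of \cite[Section~4.3]{JZ}.

\begin{theorem}\label{T:sequence}
Consider Model~0 or Model~1. Suppose that $\norm{\cdot}\le K\norm{\cdot}_p$ for some
$K>0$ and $p\in(\frac{l+\beta}{l},\infty]$. Let $N$ be $\N$-valued, independent of
$(D(n))_{n\in\N}$ and regularly varying with index $\alpha>0$. Then $D(N)$ is
multivariate regularly varying in $c_{\norm{\cdot}}$ with index
$\alpha\cdot\frac{l+\beta}{l}$. Formulas \eqref{eq:tail} and \eqref{eq:mu} hold with
$Z_N=D(N)$ and $Z=\zeta$.
\end{theorem}

\begin{proof}
Since $\norm{\cdot}_\infty$ is dominated by every $\ell_p$-norm, we may assume
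$p<\infty$. Choose $\delta\in(1/p,\gamma)$, so that $\sum_i i^{-\delta p}<\infty$. By
Proposition~\ref{P:bound}, both $n^{-\gamma}D_i(n)$ and its limit $\zeta_i$ lie in
$[0,Wi^{-\delta}]$. Dominated convergence for series gives
\[
\norm{n^{-\gamma}D(n)-\zeta}^p\le K^p\sum_{i}\bigl|n^{-\gamma}D_i(n)-\zeta_i\bigr|^p
\longrightarrow0\qquad\text{almost surely},
\]
and in particular $\zeta\in c_{\norm{\cdot}}$ almost surely. Also
$\sup_n n^{-\gamma}\norm{D(n)}\le KW(\sum_i i^{-\delta p})^{1/p}$ has all moments, and
$\Pp(\zeta\neq0)>0$. Thus Theorem~\ref{T:Breiman} applies to $Z_n=D(n)$.
\end{proof}

\begin{cor}\label{C:max}
Theorems~\ref{T:finite} and~\ref{T:sequence} remain true, with the same limit
measures, if weights are replaced by in-degrees. For $N$ as in
Theorem~\ref{T:sequence}, the maximal weight and the maximal in-degree of $G(N)$ are
regularly varying with index $\alpha\cdot\frac{l+\beta}{l}$.
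\end{cor}

\begin{proof}
The in-degree of vertex $i$ in $G(n)$ lies in $[0,D_i(n)]$ and differs from $D_i(n)$
by at most $\beta$. So Proposition~\ref{P:bound} holds for the in-degrees with the
same $\zeta$, and both proofs apply unchanged. The statement about the maxima is
\eqref{eq:tail} for the norm $\norm{\cdot}_\infty$.
\end{proof}

\begin{remark}
The threshold $1/\gamma$ for $p$ cannot be lowered. If $1\le p<1/\gamma$, then
$\beta>0$ and $\norm{D(n)}_p\ge\beta n^{1/p}$. The tail of $\norm{D(N)}_p$ is then
bounded below by a regularly varying tail of index $\alpha p<\alpha/\gamma$.
\end{remark}

\appendix
\section{Deferred Proofs}\label{sec:appendix}

For $x\ge0$ and $q\in\N$ write $x^{(q)}:=x(x+1)\cdots(x+q-1)$, and put $x^{(0)}:=1$.
Then
\begin{equation}\label{eq:rising}
x^q\le x^{(q)}\qquad\text{and}\qquad x\cdot(x+1)^{(q)}=(x+q)\cdot x^{(q)}.
\end{equation}

\subsection{Proof of Proposition~\ref{P:bound}}\label{A:bound}

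We use Doob's $L^q$ theorem, see \cite[Section~14.11]{Williams91}: if $q>1$ and
$(M_m)$ is a non-negative martingale with $\sup_m\E M_m^q<\infty$, then $M_m$
converges almost surely and in $L^q$, and
$\E\sup_m M_m^q\le(\frac{q}{q-1})^q\sup_m\E M_m^q$.

Let $g_m:=\prod_{k=0}^{m-1}(1+1/T_k)$, with $g_0=1$. Since
$\log(1+1/T_k)=\gamma/k+O(k^{-2})$, the ratio $g_m/m^\gamma$ has a positive finite
limit. Hence there are constants $c,K\in(0,\infty)$ with
\begin{equation}\label{eq:g}
g_{ln}/n^\gamma\to c,\qquad g_{ln}\le Kn^\gamma,\qquad g_{m_i}\ge i^\gamma/K
\qquad(i,n\in\N).
\end{equation}
For $q\in\N$ and $m\ge m_i$, \eqref{eq:step} and \eqref{eq:rising} give
\begin{equation}\label{eq:recursion}
\E\bigl(C_i(m+1)^{(q)}\bigm|\Fscr_m\bigr)
=\Bigl(1-\frac{C_i(m)}{T_m}+\frac{C_i(m)+q}{T_m}\Bigr)C_i(m)^{(q)}
=\Bigl(1+\frac{q}{T_m}\Bigr)C_i(m)^{(q)}.
\end{equation}
The case $q=1$ says that $M_i(m):=C_i(m)/g_m$, $m\ge m_i$, is a martingale. For
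general $q$, Bernoulli's inequality $1+q/T_m\le(1+1/T_m)^q$ shows that
$\E C_i(m)^{(q)}/g_m^q$ is non-increasing in $m$. The $w_i$ are bounded, so
\[
\E M_i(m)^q\le\frac{\E C_i(m)^{(q)}}{g_m^q}\le\frac{w_i^{(q)}}{g_{m_i}^q}
\le K_q\,i^{-\gamma q},
\]
where $K_q$ depends on neither $i$ nor $m$.

By Doob's theorem, $M_i(m)$ converges almost surely and in $L^2$ to some
$M_i(\infty)$. By \eqref{eq:DC} and \eqref{eq:g}, part 1) holds with
$\zeta_i=cM_i(\infty)$ and $\E\zeta_1=cw_1>0$. The same two displays give
$n^{-\gamma}D_i(n)\le K\sup_m M_i(m)$ for all $i$ and $n$. For every integer
$q>1/(\gamma-\delta)$, Doob's inequality therefore yields
\[
\E W^q\le K^q\sum_i i^{\delta q}\,\E\sup_m M_i(m)^q
\le\Bigl(\frac{Kq}{q-1}\Bigr)^qK_q\sum_i i^{-(\gamma-\delta)q}<\infty,
\]
which proves part 2).\qed

\subsection{Proof of Theorem~\ref{T:Breiman}}\label{A:Breiman}

Put $\bar F(t):=\Pp(N^\gamma>t)$, so that $\bar F(\lambda t)/\bar F(t)\to\lambda^{-a}$
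for all $\lambda>0$. Let $Q(x):=\min\{n\in\N:\Pp(N>n)\le x\}$ for $x\in(0,1)$. Then $Q$
maps the uniform distribution to the law of $N$, and $Q(x)^\gamma>y$ if and only if
$x<\bar F(y)$. For $0<u<1/\bar F(t)$ set $n(t,u):=Q(u\bar F(t))$. Thus, for all
$\lambda>0$,
\begin{equation}\label{eq:quantile}
n(t,u)^\gamma>\lambda t\quad\Longleftrightarrow\quad u<\bar F(\lambda t)/\bar F(t).
\end{equation}
Let $f$ be either an element of $\Cscr$ or the indicator of $\{x:\norm{x}>1\}$.
Independence and the substitution $x=u\bar F(t)$ give
\begin{equation}\label{eq:integral}
\frac{\E f(Z_N/t)}{\bar F(t)}
=\frac{1}{\bar F(t)}\,\E\int_0^1 f\bigl(Z_{Q(x)}/t\bigr)\dint x
=\E\int_0^{1/\bar F(t)}f\bigl(Z_{n(t,u)}/t\bigr)\dint u.
\end{equation}
We let $t\to\infty$ under the measure $\Pp\otimes\mathrm{d}u$.

\emph{Convergence.} Fix $u>0$. For large $t$, the right-hand side of
\eqref{eq:quantile} holds if $\lambda<u^{-1/a}$ and fails if $\lambda>u^{-1/a}$. So
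$n(t,u)^\gamma/t\to u^{-1/a}$. In particular $n(t,u)\to\infty$, and
$Z_{n(t,u)}/t\to u^{-1/a}Z$ almost surely. The function $f$ is continuous at this
limit, except possibly when $u=\norm{Z}^a$. Hence the integrand converges almost
everywhere to $f(u^{-1/a}Z)$.

\emph{Domination.} The ratio $\bar F(t/2)/\bar F(t)$ has a finite limit and is at most
$1/\bar F(t)$. It is therefore bounded on $(0,\infty)$, say by $2^\kappa$. Iterating
this bound $\lceil\log_2y\rceil$ times gives a crude form of Potter's bound,
\[
\bar F(t/y)/\bar F(t)\le(2y)^\kappa\qquad\text{for all } t>0,\ y\ge1.
\]
Choose $\varepsilon>0$ such that $f(x)=0$ for $\norm{x}\le\varepsilon$, and put
$Y:=\max(1,R/\varepsilon)$. Where the integrand is non-zero, we have
$\varepsilon t<Rn(t,u)^\gamma$ and hence $n(t,u)^\gamma>t/Y$. By \eqref{eq:quantile}
this forces $u<(2Y)^\kappa$. So the integrand is bounded by
$\sup f\cdot\1_{\{u<(2Y)^\kappa\}}$, which is integrable because $\E Y^\kappa<\infty$.

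Dominated convergence in \eqref{eq:integral} now gives
\[
\lim_{t\to\infty}\frac{\E f(Z_N/t)}{\bar F(t)}=\int_0^\infty\E f(u^{-1/a}Z)\dint u.
\]
For the indicator the limit is $\E\norm{Z}^a\in(0,\infty)$, which is \eqref{eq:tail}.
Dividing the limit for $f\in\Cscr$ by this one gives the convergence in
Definition~\ref{D:MRV}, with $\mu$ as in \eqref{eq:mu}. That formula shows
$\mu(\{x:\norm{x}>1\})=1$ and $\mu(\lambda A)=\lambda^{-a}\mu(A)$. So $\mu$ is non-zero
and finite on sets bounded away from $0$. Integrating out $u$ gives the formula
for $S$.\qed

\subsection{Proof of Theorem~\ref{T:spectral}}\label{A:spectral}

A probability measure on the simplex is determined by its mixed moments. Fix integers
$q_1,\dots,q_r\ge0$ and write $\bar q_k:=q_1+\dots+q_k$. For $k\le r$ and $m\ge m_k$ put
\[
U_k(m):=\sum_{i=1}^kC_i(m),\qquad
H_k(m):=\frac{\prod_{i=1}^kC_i(m)^{(q_i)}}{U_k(m)^{(\bar q_k)}}\in[0,1],\qquad
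h_k:=\E H_k(m_k).
\]
If edge $m+1$ points to a vertex $i\le k$, then $U_k$ grows by one and, by
\eqref{eq:rising}, $H_k$ is multiplied by
$\frac{C_i(m)+q_i}{C_i(m)}\cdot\frac{U_k(m)}{U_k(m)+\bar q_k}$. Weighted with the
probabilities $C_i(m)/T_m$, these factors add up to $U_k(m)/T_m$. Any other edge
leaves $U_k$ and $H_k$ unchanged. For every function $\varphi$ we thus have
\[
\E\bigl(\varphi(U_k(m+1))H_k(m+1)\bigm|\Fscr_m\bigr)=(P_m\varphi)(U_k(m))\,H_k(m),
\]
where $(P_m\varphi)(u):=\frac{u}{T_m}\varphi(u+1)+(1-\frac{u}{T_m})\varphi(u)$. Since
$U_k(m_k)$ is deterministic, iteration gives
\begin{equation}\label{eq:factor}
\E\bigl(\varphi(U_k(m))H_k(m)\bigr)
=h_k\cdot(P_{m_k}\cdots P_{m-1}\varphi)(U_k(m_k))
=h_k\,\E\varphi(U_k(m)).
\end{equation}
The second equality is the first one in the special case $q_1=\dots=q_k=0$.

Take $k=r$, $m=ln$ and $\varphi(u)=(u/n^\gamma)^a$ with $a=\alpha/\gamma$, and let
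$n\to\infty$. Then $\varphi(U_r(ln))$ tends to $\norm{\zeta^r}_1^a$ and, for $n\ge r$,
is bounded by $(rW)^a$. On $\{\zeta^r\ne0\}$ we have
$H_r(ln)\to\prod_i(\zeta_i/\norm{\zeta^r}_1)^{q_i}$. Dominated convergence and
\eqref{eq:mu} yield
\[
\int\theta_1^{q_1}\cdots\theta_r^{q_r}\,S(\mathrm{d}\theta)=h_r.
\]
This proves 1), because $H_r(m_r)$ is the corresponding mixed moment of the Dirichlet
distribution with parameters $C_1(m_r),\dots,C_r(m_r)$.

For 2), let $2\le k\le r$. Since $C_k(m_k)=w_k$ and $U_{k-1}(m_k)=b_k$,
\[
H_k(m_k)=\frac{w_k^{(q_k)}\,b_k^{(\bar q_{k-1})}}{(w_k+b_k)^{(\bar q_k)}}\,H_{k-1}(m_k)
=\E\bigl(V_k^{q_k}(1-V_k)^{\bar q_{k-1}}\bigr)\,H_{k-1}(m_k).
\]
By \eqref{eq:factor} with $\varphi\equiv1$ we have $\E H_{k-1}(m_k)=h_{k-1}$. As
$h_1=1$, it follows that
\[
h_r=\prod_{k=2}^r\E\bigl(V_k^{q_k}(1-V_k)^{\bar q_{k-1}}\bigr),
\]
which is the mixed moment of the vector \eqref{eq:stick}.\qed

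\end{document}
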